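\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks, linktocpage, citecolor = blue, linkcolor = blue]{hyperref}

\newcommand{\p}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Rat}{\operatorname{Rat}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{A remark on the countability of degree sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of Urech's theorem that finitely generated monoids of dominant rational maps of smooth projective varieties, over all fields, have only countably many degree sequences. The degrees are read off from ranks of matrices, and the theorem follows from Hilbert's basis theorem. The ground field is never changed.
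\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and results}

\subsection{Rational maps and degree sequences}
Let $X$ be a smooth projective variety of dimension $d\geq 1$ over a field $k$, and let $H$ be an ample divisor class on $X$. We write $\Rat(X)$ for the monoid of dominant rational self maps of $X$. The {\it degree} of $f\in\Rat(X)$ is
\[
\deg_H(f)=f^*H\cdot H^{d-1}.
\]
For a finite set $S\subset\Rat(X)$, let $D_{S,H}(n)$ be the largest degree of a composition of at most $n$ elements of $S$. A {\it degree sequence} is a function of the form $D_{S,H}$, for some choice of $k$, $X$, $H$ and $S$.

\subsection{Countability of degree sequences}
The purpose of this note is to give a simpler proof of the following result \cite[Theorem 1.1]{Ure}:

\begin{theorem}[Urech]\label{main}
There are only countably many degree sequences.
\end{theorem}

The idea is to compute degrees by linear algebra. If $P$ is a finite list of homogeneous polynomials in $k[x]=k[x_0,\dots,x_N]$, we denote by $r_n(P)$ the dimension of the degree $n$ part of the ideal generated by $P$.

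\begin{proposition}\label{formula}
Assume that $X\subset\p^N_k$ is not contained in $\{x_0=0\}$ and that $H$ is the hyperplane class. Let $F$ be a finite list of homogeneous generators of the ideal of $X$, and let $f=[G_0:\dots:G_N]\in\Rat(X)$. Then
\[
\deg_H(f)=(d-1)!\,\lim_{n\to\infty}\frac{r_n(F,G_0,\dots,G_N)-r_n(F,G_0)}{n^{d-1}}.
\]
\end{proposition}

The $G_i$ may vanish simultaneously on a divisor. So the proposition applies to the formula for a composition that is obtained by substitution, with nothing cancelled.

\begin{example}
Substituting the involution $[x_1x_2:x_0x_2:x_0x_1]$ of $\p^2_k$ into itself gives $G_i=x_0x_1x_2\cdot x_i$. For $n\geq 4$ the numerator above is $\binom{n-1}{2}-\binom{n-2}{2}=n-2$. The limit is $1$, the degree of the identity.
\end{example}

Each $r_n$ is the rank of a matrix, and the minors of this matrix are integer polynomials in the coefficients that define $X$ and $S$. Hence these coefficients matter only through the polynomial relations over $\Z$ that they satisfy. The relations form a finitely generated ideal, and this gives Theorem~\ref{main}.

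\subsection{Previous results}
The problem goes back to a question of Ghys, which Bonifant and Forn{\ae}ss settled for the iterates of a rational map of complex projective space \cite{BF}. Urech's proof of the general case replaces $(X,H,S)$ by a model over a finitely generated field, and then counts such fields and the varieties, polarizations and maps over each of them. To know that the model has the same degrees, one needs rational maps, total transforms and intersection numbers to be compatible with a change of the ground field (see \cite[Sections 2.1--2.3]{Ure}). Urech credits Cantat and Xie with some of the main ideas, and de Cornulier with the analogous count of isomorphism classes of finitely generated groups (cf.\ \cite{Cor}).

We keep the starting point of these arguments, namely that only finitely many coefficients are involved. Our ideal of relations is a presentation of the ring that they generate. What we remove is the descent. No model is constructed, so we do not have to check that smoothness, ampleness and dominance pass to it, or to compare graphs, divisors and intersection forms over two fields. All of this is replaced by the fact that the rank of a matrix is the size of its largest non-zero minor.

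The tools are classical. The matrices are those of Macaulay \cite{Mac}, and Proposition~\ref{formula} is an elementary variant of the familiar description of degrees of rational maps by Hilbert functions (see for example \cite{Cid}). Cid-Ruiz, Polini and Ulrich use such descriptions to study degrees as functions of a prime ideal in a ring of coefficients \cite{CPU}.

\section{Preliminaries}

\subsection{Formulas and total transforms}\label{maps}
Let $X\subset\p^N_k$ and $f\in\Rat(X)$. A {\it formula} for $f$ is a list $G=(G_0,\dots,G_N)$ of homogeneous polynomials of a common degree, not all zero on $X$, such that $f=[G_0:\dots:G_N]$. If $G'$ is a formula for $f'\in\Rat(X)$, then the substitution $G\circ G'$ is a formula for $f\circ f'$. Indeed, $f'$ is dominant, so its image is not contained in the common zero set of the $G_i$.

By definition $f^*H={p_1}_*p_2^*H$, where $p_1,p_2\colon\Gamma_f\to X$ are the projections from the graph of $f$. Over the open set where $f$ is defined, $p_1$ is an isomorphism and $f^*H$ is the usual pullback of a Cartier divisor.

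\subsection{The degree of a subscheme}
Let $X\subset\p_k^N$ have hyperplane class $H$, and let $J\subset k[x]$ be a homogeneous ideal that defines a closed subscheme $Z\subsetneq X$. For a prime divisor $Y$ of $X$, let $\ell_Y(Z)$ be the length of $\OO_Z$ at the generic point of $Y$. The textbook description of the degree by the Hilbert polynomial reads
\begin{equation}\label{hilbert}
(d-1)!\,\lim_{n\to\infty}\frac{\dim_k (k[x]/J)_n}{n^{d-1}}=\sum_Y \ell_Y(Z)\,(Y\cdot H^{d-1}).
\end{equation}
Here $Y\cdot H^{d-1}$ is just the degree of $Y$ in $\p^N_k$, and both sides are zero if $\dim Z<d-1$. See \cite[Example 2.5.2]{Ful}, where the field is arbitrary, or \cite[Section I.7]{Har} for algebraically closed fields.

\section{Proofs}

\subsection{Proof of Proposition \ref{formula}}\label{proofformula}
We represent $H$ by the divisor that $x_0$ cuts out on $X$. Since $f$ is dominant, $G_0$ is not zero on $X$. So the ideals $(F,G_0)$ and $(F,G_0,\dots,G_N)$ define closed subschemes $Z_0\subsetneq X$ and $Z\subsetneq X$.

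Let $Y$ be a prime divisor of $X$ and $v$ the valuation of the discrete valuation ring $\OO_{X,Y}$. Dehomogenize the $G_i$ with respect to a coordinate that is not zero on $Y$. This gives elements $g_i\in\OO_{X,Y}$. Choose $j$ such that $v(g_j)$ is minimal. Then
\[
\ell_Y(Z_0)=v(g_0)\quad\text{and}\quad \ell_Y(Z)=v(g_j).
\]
All the $g_i/g_j$ lie in $\OO_{X,Y}$. So $f$ is defined at the generic point of $Y$ and maps it into the chart $\{x_j\neq 0\}$, where $H$ has the equation $x_0/x_j$. The multiplicity of $Y$ in $f^*H$ is therefore $v(g_0/g_j)$. In other words,
\[
f^*H=\sum_Y\bigl(\ell_Y(Z_0)-\ell_Y(Z)\bigr)\,Y.
\]
Now subtract equation \eqref{hilbert} for $Z$ from equation \eqref{hilbert} for $Z_0$. \qed

\subsection{Proof of Theorem \ref{main}}\label{proofmain}
Let $k$, $X$, $H$ and $S=\{f_1,\dots,f_s\}$ be given. Choose $m\geq 1$ such that $mH$ is very ample, and embed $X$ in $\p^N_k$ by the complete linear system $|mH|$. Then $X$ lies in no hyperplane, and $\deg_H=m^{-d}\deg_{mH}$. Choose a finite list $F$ of homogeneous generators of the ideal of $X$, and a formula $\Phi_i$ for each $f_i$.

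Let $c=(c_1,\dots,c_q)\in k^q$ be the list of all the coefficients of these polynomials. Replacing each $c_j$ by an indeterminate $t_j$ turns $F$ and the $\Phi_i$ into lists $\tilde F$ and $\tilde\Phi_i$ of polynomials in $\Z[t][x]$, homogeneous in $x$. Put
\[
\mathfrak{p}=\{R\in\Z[t]\mid R(c)=0\},
\]
and call $(d,m,N,q,\tilde F,\tilde\Phi_1,\dots,\tilde\Phi_s,\mathfrak{p})$ the {\it code}. By Hilbert's basis theorem the ideal $\mathfrak p$ is finitely generated. A code is thus specified by finitely many integers and polynomials with integer coefficients, so there are only countably many codes. It remains to show that the code determines the degree of $f=f_{i_1}\circ\dots\circ f_{i_h}$ for every word $(i_1,\dots,i_h)$, since it then determines $D_{S,H}$.

Let $\tilde G=\tilde\Phi_{i_1}\circ\dots\circ\tilde\Phi_{i_h}$, where we substitute in the variables $x$; for the empty word, $\tilde G=(x_0,\dots,x_N)$. By Section~\ref{maps}, setting $t=c$ in $\tilde G$ gives a formula $G$ for $f$. Fix $n$, and consider all products of a monomial in $x$ with a member of $\tilde F$ or $\tilde G$ that have degree $n$ in $x$. Their coefficient vectors are the rows of a matrix $M$ with entries in $\Z[t]$, which depends only on the code, the word and $n$. At $t=c$ these products span the degree $n$ part of the ideal $(F,G)$. Hence
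\[
r_n(F,G)=\operatorname{rank}M(c)=\text{the largest size of a minor of $M$ that is not in $\mathfrak{p}$}.
\]
So the code determines $r_n(F,G)$ for all $n$, and in the same way $r_n(F,G_0)$. By Proposition~\ref{formula} it determines $\deg_{mH}(f)$, and therefore $\deg_H(f)$. \qed

\section{Remarks}

\subsection{Other degree functions}
Urech observes that countability also holds for higher degree functions \cite[Section 4.1]{Ure}. These can be defined by intersecting either on $X$ or on the graph, and the same code determines both versions.

\begin{theorem}
Theorem \ref{main} remains true if $\deg_H(f)$ is replaced by $(f^*H)^l\cdot H^{d-l}$ or by $(p_2^*H)^l\cdot(p_1^*H)^{d-l}$, where $1\leq l\leq d$.
\end{theorem}

\begin{proof}
We use the notation of Section~\ref{proofmain} and let $e$ be the degree of the $G_i$. Both numbers are homogeneous of degree $d$ in $H$, so we may assume that $m=1$.

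Let $D$ be the effective divisor $f^*H$ of Section~\ref{proofformula}, and let $b\geq 1$. By the multiplicities found there, a form $P$ of degree $n$ vanishes on the subscheme $bD$ if and only if all the $PG_i^b/G_0^b$ are regular sections of $\OO_X(n)$. For large $n$, every regular section comes from a form. The Hilbert function of $bD$ at $n$ is then the rank of
\[
k[x]_n\to\bigl(k[x]/(F,G_0^b)\bigr)^{N+1},\qquad P\mapsto(PG_0^b,\dots,PG_N^b).
\]
This rank is $\dim(U+W)-\dim W$, where $U$ is spanned by the vectors $x^\alpha(G_0^b,\dots,G_N^b)$ with $|\alpha|=n$, and $W$ is the direct sum of $N+1$ copies of $(F,G_0^b)_{n+eb}$. Taking minors as before, we see that the code determines both dimensions. So it determines the Hilbert polynomial $\chi(X,nH)-\chi(X,nH-bD)$ of $bD$ for every $b$. By the definition of intersection numbers \cite[Section 1.2]{Deb}, this is a polynomial in $(n,b)$ whose part of degree $d$ is $\bigl((nH)^d-(nH-bD)^d\bigr)/d!$. Its coefficients give the numbers $D^l\cdot H^{d-l}$.

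For the second version, note that a bihomogeneous polynomial $P(x,y)$ vanishes on $\Gamma_f\subset\p^N_k\times\p^N_k$ if and only if $P(x,G(x))\in(F)$. The Hilbert function of $\Gamma_f$ in bidegree $(a,b)$ is therefore
\[
r_{a+eb}\bigl(F,(G^\beta)_{|\beta|=b}\bigr)-r_{a+eb}(F),
\]
which the code determines. For large $a$ and $b$, this function is a polynomial whose part of degree $d$ is $(a\,p_1^*H+b\,p_2^*H)^d/d!$ (\cite{vdW}, see also \cite{Cid}). Its coefficients give the numbers $(p_2^*H)^l\cdot(p_1^*H)^{d-l}$.
\end{proof}

\end{document}
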